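\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[The Kwiatkowska--Malicki problem]{The Kwiatkowska--Malicki problem on extreme amenability and ample generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwiatkowska and Malicki asked whether a non-trivial non-Archimedean Polish group can be extremely amenable and have ample generics. We show that it cannot: in an extremely amenable group of this kind, every diagonal conjugacy class of pairs is meager. The same holds for every non-trivial closed subgroup of $\Aut(\Q,<)$ that has a metrizable universal minimal flow or is Roelcke precompact. In contrast, we construct a non-trivial closed subgroup of $\Aut(\Q,<)$ with ample generics.
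\end{abstract}

\maketitle

\section{Introduction}

In \cite{KM20}, Kwiatkowska and Malicki raised the following problem: is there a non-trivial, non-Archimedean, Polish group that is extremely amenable and has ample generics? (A Polish group $G$ is \emph{non-Archimedean} if its open subgroups form a basis at the identity or, equivalently, if it is isomorphic to a closed subgroup of $S_\infty$. It is \emph{extremely amenable} if it fixes a point in every \emph{$G$-flow}, that is, in every non-empty compact Hausdorff space on which it acts continuously. It has \emph{ample generics} if for every $n\geq 1$, one of the orbits of its action on $G^n$ by simultaneous conjugation is comeager. These orbits are the \emph{diagonal conjugacy classes}.) Both properties are central in the study of automorphism groups. The first is the dynamical form of the Ramsey property \cite{KPT05}, and the second is a principal tool for proving the small index property and automatic continuity \cite{HHLS93, KR07}. The problem is recorded as open in the recent paper \cite{BHJN26} of Brenner, Hubi\v cka, Jahel and Ne\v set\v ril. Our aim is to answer it in the negative.

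An extremely amenable subgroup of $S_\infty$ fixes a point in the flow of all linear orderings of $\N$, so previous work has concentrated on ordered structures. Hodkinson proved that $\Aut(\Q,<)$ has no comeager diagonal conjugacy class of pairs (see \cite{Tr07}), and Slutsky \cite{Sl12} did the same for the ordered rational Urysohn space. Kwiatkowska and Malicki \cite{KM20} treated the ordered boron tree, the ordered random poset, and ordered Fra\"iss\'e limits satisfying various additional combinatorial conditions. No condition on the structure is in fact needed:

\begin{thm}
\label{th:main}
Let $G$ be a non-trivial, extremely amenable, non-Archimedean Polish group. Then every diagonal conjugacy class in $G^2$ is meager. In particular, $G$ does not have ample generics.
\end{thm}

Extreme amenability of $G$ means that its universal minimal flow $M(G)$ is a point, and the proof works just as well when $M(G)$ is only metrizable. Call a subgroup $G^*$ of a non-Archimedean group $G$ \emph{co-precompact} if the set of double cosets $V\backslash G/G^*$ is finite for every open subgroup $V$. We will use the non-Archimedean case of a theorem due to Zucker and to Ben Yaacov, Melleray, Nguyen Van Th\'e and Tsankov.

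\begin{thm}[\cite{Zu16}, \cite{MNT16}, \cite{BMT17}]
\label{th:UMF}
A non-Archimedean Polish group $G$ has a metrizable universal minimal flow iff it has a closed, co-precompact, extremely amenable subgroup $G^*$.
\end{thm}

Our way of using this theorem has a parallel in Nguyen Van Th\'e's note on Glasner's problem \cite{NVT17}, from which we take the metrizable setting. There, a $G^*$-fixed point is taken in a well-chosen flow, the Bohr compactification, and co-precompactness of $G^*$ then limits how large that flow can be. We apply the same two steps to a flow of colorings built from a pair with a non-meager class. In the statement below, a \emph{$G$-chain} is a linearly ordered set on which $G$ acts by order-automorphisms with open point stabilizers, and $G$ is \emph{Roelcke precompact} if $V\backslash G/V$ is finite for every open subgroup $V$.

\begin{thm}
\label{th:chain}
Let $G$ be a non-Archimedean Polish group. Assume that $M(G)$ is metrizable or that $G$ is Roelcke precompact. If the diagonal conjugacy class of $(g,h)$ is non-meager in $G^2$, then $g$ and $h$ act trivially on every $G$-chain.
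\end{thm}

Theorem \ref{th:main} follows at once. View $G$ as a closed subgroup of $S_\infty$. An invariant ordering makes $\N$ a faithful $G$-chain, so by Theorem \ref{th:chain} the only pair that may have a non-meager class is $(1,1)$. If it does, then $G$ is discrete, so all classes are non-meager and $G$ is trivial. The same argument applies to any closed subgroup of $\Aut(\Q,<)$ satisfying one of the hypotheses of Theorem \ref{th:chain}.

The earlier results may suggest that an invariant ordering is by itself incompatible with ample generics. This is not so.

\begin{thm}
\label{th:example}
There is a non-trivial closed subgroup of $\Aut(\Q,<)$ with ample generics.
\end{thm}

Section \ref{section:Proof} contains the proof of Theorem \ref{th:chain} and some remarks on it. In Section \ref{section:Examples}, we deduce that an $\omega$-categorical structure interpreting an infinite linear ordering never has ample generics, and we prove Theorem \ref{th:example}. Section \ref{section:Questions} states a problem that remains.

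\section{About Theorem \ref{th:chain}}
\label{section:Proof}

\subsection{Proof of Theorem \ref{th:chain}}

We first fix some notation. Let $L$ be a linearly ordered set, let $g,h\in\Aut(L)$, and let $a\in L$ be moved by $g$ or by $h$. Put
$$\varphi(x)=\max\{gx,\ g^{-1}x,\ hx,\ h^{-1}x\}.$$
Then $\varphi$ is an automorphism of $L$, and $\varphi^{-1}(x)$ is the minimum of the same four points. We have $\varphi(x)\geq x$, with equality iff $gx=hx=x$. In particular $\varphi(a)>a$. Let
$$I=\bigcup_{n\in\Z}\,[\varphi^n(a),\varphi^{n+1}(a)),$$
and let $p:I\rightarrow\Z$ take the value $n$ on $[\varphi^n(a),\varphi^{n+1}(a))$. The set $I$ is convex and invariant under $g$, $h$ and $\varphi$. The map $p$ is non-decreasing, and $p(\varphi(x))=p(x)+1$.

Write $\mathrm F_2$ for the free group on two generators. Say that $(g',h')\in\Aut(L)^2$ is \emph{similar to $(g,h)$ at $a$} if for all $u,v\in\mathrm F_2$,
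$$u(g,h)a\leq v(g,h)a\iff u(g',h')a\leq v(g',h')a.$$
The order type of an orbit is a familiar invariant from the case of $\Aut(\Q,<)$, where it can be changed by modifying $g$ and $h$ far from $a$. Such local modifications are not available in an arbitrary group. We perturb $g$ by elements of its own centralizer instead.

\begin{lemma}
\label{l:centralizer}
Let $C$ be a subgroup of $\Aut(L)$ whose elements commute with $g$. Assume that $(gc,h)$ is similar to $(g,h)$ at $a$ for every $c\in C$. Then
$$\forall c\in C\ \ \forall x\in I\qquad \varphi^{-1}(x)\leq cx\leq\varphi(x).$$
\end{lemma}

\begin{proof}
Reversing the ordering of $L$ preserves the hypothesis and the set $I$, and exchanges $\varphi$ with $\varphi^{-1}$. It is therefore enough to consider points $x\geq a$.

Let $\overline L$ be the set of all downward closed subsets of $L$. It is linearly ordered by inclusion, and suprema and infima are unions and intersections. Identify $x\in L$ with $\{y\in L:y\leq x\}$, so that for $x\in L$ and $z\in\overline L$, the inequality $x\leq z$ means $x\in z$. The group $\Aut(L)$ acts on $\overline L$ by order-automorphisms, and the formulas for $\varphi$ and $\varphi^{-1}$ remain valid on $\overline L$. For $c\in C$, define $\theta_c:\overline L\rightarrow\overline L$ by
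$$\theta_c(z)=\sup\{u(gc,h)a\ :\ u\in\mathrm F_2,\ u(g,h)a\in z\}.$$
This map is non-decreasing, commutes with arbitrary suprema, and satisfies
$$\theta_c(gz)=gc\,\theta_c(z),\qquad\theta_c(hz)=h\,\theta_c(z).$$
By similarity, $\theta_c(a)=a$. Hence the set
$$S=\{z\in\overline L\ :\ \theta_c(z)=z\text{ for all }c\in C\}$$
contains $a$, and is closed under suprema and under $h^{\pm1}$.

Fix $z\in S$, and choose $k\in\{g,g^{-1}\}$ with $kz\geq z$. Put
$$y=\inf_{c\in C}cz,\qquad z^*=\sup_{n\in\Z}g^nz.$$
The point $y$ is fixed by $C$, and so is every $g^ny$. We claim that
\begin{equation}
\label{eq:claim}
y\leq z\leq ky,\qquad z^*=\sup_{n\in\Z}g^ny,\qquad z^*\in S.
\end{equation}
Indeed, applying $\theta_c$ to $z\leq kz$ gives $z\leq kcz$ if $k=g$, and $z\leq kc^{-1}z$ if $k=g^{-1}$. As $C$ is a group, we get $k^{-1}z\leq cz$ for all $c\in C$ in both cases. Thus $k^{-1}z\leq y\leq z$, which gives the first two assertions. Since $y$ and $ky$ are fixed by $C$, we also have $y\leq c^nz\leq ky$ for all $c\in C$ and $n\in\Z$. Therefore
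$$\theta_c(z^*)=\sup_{n\in\Z}\theta_c(g^nz)=\sup_{n\in\Z}g^nc^nz=\sup_{n\in\Z}g^ny=z^*,$$
and \eqref{eq:claim} is proved.

Now let $x\in I$ with $x\geq a$. We show that $C$ fixes some $y'\in\overline L$ with
\begin{equation}
\label{eq:fixed}
y'\leq x<\varphi(y').
\end{equation}
Let $z$ be the largest element of $S$ such that $z\leq x$, and let $k$, $y$, $z^*$ be as above. We have $a\leq z$, and $z\leq x<\varphi^n(a)$ for large $n$, so $\varphi(z)>z$. There are two cases.

If $gz=z$, then $y=z$ by \eqref{eq:claim}, so $z$ is fixed by $C$. Moreover, $\varphi(z)$ is $hz$ or $h^{-1}z$, so it belongs to $S$. By maximality of $z$, we have $x<\varphi(z)$, and we take $y'=z$.

If $gz\neq z$, then $z^*>z$, so $z^*>x$ by \eqref{eq:claim} and maximality of $z$. The sequence $(k^ny)_{n\geq0}$ is non-decreasing, starts at $y\leq x$, and has supremum $z^*$. Hence $k^ny\leq x<k^{n+1}y$ for some $n$, and we take $y'=k^ny$.

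Applying \eqref{eq:fixed} to $x$ and to $\varphi(x)$, we obtain $C$-fixed points $y',y''$ with
$$\varphi^{-1}(x)<y'\leq x<y''\leq\varphi(x).$$
For every $c\in C$, the point $cx$ lies between $y'$ and $y''$.
\end{proof}

The next lemma is a standard Baire category argument.

\begin{lemma}
\label{l:Baire}
Let a group $K$ act by homeomorphisms on a topological space $X$, let $K_0\leq K$ have countable index, and let $x\in X$ have a non-meager $K$-orbit. Then the closure of $K_0\cdot x$ is a neighborhood of $x$.
\end{lemma}

\begin{proof}
The set $K\cdot x$ is a countable union of translates of $K_0\cdot x$, so the closure of $K_0\cdot x$ has non-empty interior. This interior is $K_0$-invariant and meets $K_0\cdot x$, so it contains $x$.
\end{proof}

\begin{prop}
\label{p:bounded}
Let $G$ be a non-Archimedean Polish group and $L$ a $G$-chain. Assume that $(g,h)\in G^2$ has a non-meager diagonal conjugacy class, and that $a\in L$ is moved by $g$ or by $h$. Define $\varphi$ and $I$ as above. Then $G$ has an open subgroup $W$ such that
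$$\forall w\in W\ \ \forall x\in I\qquad\varphi^{-4}(x)\leq wx\leq\varphi^4(x).$$
\end{prop}

\begin{proof}
For $u\in\mathrm F_2$, the map $(g',h')\mapsto u(g',h')a$ is locally constant on $G^2$. Hence the set of pairs similar to $(g,h)$ at $a$ is closed. It is invariant under conjugation by the stabilizer of $a$, which is open and so has countable index. By Lemma \ref{l:Baire}, this set is a neighborhood of $(g,h)$. In particular, it contains $gV\times\{h\}$ for some open subgroup $V$. Let $Z$ be the centralizer of $g$ in $G$, and put $C=Z\cap V$. Lemma \ref{l:centralizer} applies to the image of $C$ in $\Aut(L)$.

Let $O$ be the diagonal conjugacy class of $(g,h)$. Being analytic, it has the Baire property, so by the Kuratowski--Ulam theorem some section $\{h':(g',h')\in O\}$ is non-meager in $G$. After conjugating, we may assume that $g'=g$. This section is then $\{chc^{-1}:c\in Z\}$. As $C$ has countable index in $Z$, Lemma \ref{l:Baire} provides an open subgroup $W$ such that
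$$hW\subseteq\overline{\{chc^{-1}:c\in C\}}.$$
Let $w\in W$ and $x\in I$. The elements of $G$ that agree with $hw$ at $x$ form a neighborhood of $hw$, so there is $c\in C$ with $wx=h^{-1}chc^{-1}x$. Each of the four factors on the right sends every $y\in I$ into $[\varphi^{-1}(y),\varphi(y)]\subseteq I$, and the conclusion follows.
\end{proof}

\begin{lemma}
\label{l:open}
Let $G$ be a non-Archimedean Polish group, $G^*$ a closed, co-precompact, extremely amenable subgroup of $G$, and $H$ an open subgroup of $G$. Then $H^*=H\cap G^*$ is a closed, co-precompact, extremely amenable subgroup of $H$.
\end{lemma}

\begin{proof}
Open subgroups of extremely amenable groups are extremely amenable \cite[Lemma 13]{BPT13}, and $H^*$ is open in $G^*$. Let $W$ be an open subgroup of $H$. If $\gamma,\gamma'\in H$ and $\gamma'=w\gamma g^*$ with $w\in W$ and $g^*\in G^*$, then $g^*\in H$. So $W\backslash H/H^*$ injects into the finite set $W\backslash G/G^*$.
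\end{proof}

We can now prove Theorem \ref{th:chain}. Suppose that $(g,h)$ has a non-meager class and that $g$ or $h$ moves a point $a$ of a $G$-chain $L$. Take $W$ as in Proposition \ref{p:bounded}. Then $W$ preserves $I$, and
\begin{equation}
\label{eq:four}
\forall w\in W\ \ \forall x\in I\qquad|p(wx)-p(x)|\leq4.
\end{equation}
The points $\varphi^{5i}(a)$, $i\in\N$, belong to $G\cdot a$, and by \eqref{eq:four} they lie in distinct $W$-orbits. So if $V$ is the stabilizer of $a$ in $W$, the set $V\backslash G/V$ is infinite, and $G$ is not Roelcke precompact.

It remains to show that $M(G)$ is not metrizable. Assume that it is, and let $H$ be the setwise stabilizer of $I$ in $G$. It contains $g$, $h$ and $W$, so it is open. By Theorem \ref{th:UMF} and Lemma \ref{l:open}, it has an extremely amenable subgroup $H^*$ such that $t=|W\backslash H/H^*|$ is finite. For $\gamma\in H$, put
$$f(W\gamma)=\min\{p(w\gamma a):w\in W\}.$$
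By \eqref{eq:four}, this minimum exists, and $p(\gamma a)-4\leq f(W\gamma)\leq p(\gamma a)$. Let $N=5(t+1)$. The space $(\Z/N\Z)^{W\backslash H}$ is an $H$-flow under $(\gamma\cdot\xi)(W\delta)=\xi(W\delta\gamma)$. Let $\chi$ be the reduction of $f$ modulo $N$, and let $X$ be the closure of its orbit.

Let $F\subseteq H$ be the finite set of all products of at most $5t$ elements of $\{g^{\pm1},h^{\pm1}\}$, including the identity. Given $\gamma\in H$ and $0\leq i\leq t$, the definition of $\varphi$ gives $u_i\in F$ with $u_i\gamma a=\varphi^{5i}(\gamma a)$. Then
$$p(\gamma a)+5i-4\ \leq\ f(Wu_i\gamma)\ \leq\ p(\gamma a)+5i.$$
These $t+1$ ranges partition a set of $N$ consecutive integers. So $\gamma\cdot\chi$ takes at least $t+1$ values on the finite set $\{Wu:u\in F\}$, and hence so does every element of $X$. However, $H^*$ fixes some $\xi\in X$. The value $\xi(W\gamma)$ depends only on $W\gamma H^*$, so $\xi$ takes at most $t$ values. This is a contradiction. \qed

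\subsection{Comments on Theorem \ref{th:chain}}

We make three remarks on the scope of Theorems \ref{th:main} and \ref{th:chain}.

First, pairs cannot be replaced by single elements. The group $\Aut(\Q,<)$ is extremely amenable \cite{Pe98} and has a comeager conjugacy class \cite{Tr92}. On the other hand, Theorem \ref{th:main} extends to $G^n$ for every $n\geq2$, because preimages of meager sets under the projection $G^n\rightarrow G^2$ are meager.

Second, Theorem \ref{th:main} fails for general Polish groups. The group $L_0([0,1],S_\infty)$ of measurable maps has ample generics by a result of Ka\"ichouh and Le Ma\^itre \cite{KLM15}, and it is extremely amenable by a result of Pestov and Schneider \cite{PS17}. In our proof, it matters that the admissible perturbations $c$ of $g$ form a group, and not just a neighborhood of the identity in the centralizer.

Last, when $M(G)$ is metrizable, ample generics are already excluded by \emph{strong amenability}, the triviality of all minimal proximal flows. Indeed, let $G$ be a strongly amenable, non-Archimedean Polish group with $M(G)$ metrizable and with a comeager class in $G^2$. Then $G$ has a dense conjugacy class, and so does its Bohr compactification. Conjugacy classes of compact groups are closed, so this compactification is trivial. By \cite[Theorem 1]{NVT17}, a strongly amenable Polish group with metrizable universal minimal flow and trivial Bohr compactification is extremely amenable. Hence $G$ is trivial by Theorem \ref{th:main}.

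\section{Examples of structures with and without ample generics}
\label{section:Examples}

In this section, we apply Theorem \ref{th:chain} to structures that need not be ordered themselves, and then we prove Theorem \ref{th:example}. We use basic model theory and the Fra\"iss\'e construction.

\subsection{Structures that interpret a linear ordering}

\begin{prop}
\label{p:open}
Let $G$ be as in Theorem \ref{th:chain}, and assume that $G^2$ has a comeager diagonal conjugacy class. Then every open subgroup $H$ of $G$ acts trivially on every $H$-chain.
\end{prop}

\begin{proof}
Both hypotheses of Theorem \ref{th:chain} pass to $H$: the first by Theorem \ref{th:UMF} and Lemma \ref{l:open}, and the second by definition. Let $O$ be the comeager class and let $(g,h)\in O\cap H^2$. Countably many conjugates of the $H$-class of $(g,h)$ cover $O$, so this $H$-class is non-meager in $H^2$. By Theorem \ref{th:chain}, $g$ and $h$ act trivially on every $H$-chain. Since $O\cap H^2$ is dense in $H^2$ and the kernel of the action is closed, so does $H$.
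\end{proof}

\begin{cor}
\label{c:omega}
Let $\m F$ be a countable $\omega$-categorical structure that interprets an infinite linear ordering, possibly with parameters. Then $\Aut(\m F)^2$ has no comeager diagonal conjugacy class.
\end{cor}

\begin{proof}
By the Ryll-Nardzewski theorem, $\Aut(\m F)$ has finitely many orbits on $n$-tuples for each $n$, so it is Roelcke precompact. Let $H$ be the pointwise stabilizer of the finitely many parameters. The interpreted ordering is an infinite $H$-chain with finitely many orbits, so $H$ acts non-trivially on it. Now apply Proposition \ref{p:open}.
\end{proof}

Corollary \ref{c:omega} covers every infinite, linearly ordered, $\omega$-categorical structure, whether or not its age is a Ramsey class. It also covers the dense local order $\m S(2)$, in which the out-neighbors of a vertex are linearly ordered, and the universal homogeneous meet-tree, in which the predecessors of a node are. In this last case the conclusion is due to Kaplan, Rzepecki and Siniora \cite{KRS21}.

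\subsection{An ordered structure with ample generics}

By Proposition \ref{p:bounded}, a group as in Theorem \ref{th:example} must have open subgroups that nearly fix entire infinite orbits of a generic pair. We will therefore let a single element of the structure name a whole copy of $\Q$. Ample generics will then come from the usual scheme of \cite{HHLS93, KR07}: extend partial automorphisms, and amalgamate automorphisms. The idea of running this scheme over infinite substructures goes back to the work of Lascar and Shelah on uncountable saturated structures \cite{LS93}. We run it inside a countable monoid, so as to obtain a Polish group.

If $E$ is a monoid, write $E^\times$ for its group of invertible elements. For $e\in E$ and $\bar u,\bar v\in(E^\times)^n$, write $e:\bar u\rightarrow\bar v$ when $eu_i=v_ie$ for all $i$.

\begin{lemma}
\label{l:monoid}
There is a countable monoid $E$ of strictly increasing maps $\Q\rightarrow\Q$ such that $E^\times$ is non-trivial and, for every $n\geq1$:
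\begin{enumerate}
\item[(a)] For all $e_0,\ldots,e_n\in E$, there are $f\in E$ and $\bar v\in(E^\times)^n$ such that $v_ife_0=fe_i$ for $1\leq i\leq n$.
\item[(b)] For all $\bar v,\bar v'\in(E^\times)^n$, there are $\bar w\in(E^\times)^n$ and $f,f'\in E$ such that $f:\bar v\rightarrow\bar w$ and $f':\bar v'\rightarrow\bar w$.
\item[(c)] If in (b) we are also given $\bar u\in(E^\times)^n$ and $e,e'\in E$ with $e:\bar u\rightarrow\bar v$ and $e':\bar u\rightarrow\bar v'$, then we may require that $fe=f'e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to check (a)--(c) for the monoid of all strictly increasing maps $\Q\rightarrow\Q$. One then starts from the translations, and closes in countably many steps under composition, inverses of bijections, and a choice of witnesses for (a)--(c).

For (a), the maps $e_ie_0^{-1}$ are partial automorphisms of $(\Q,<)$, and they are elementary by quantifier elimination. So they extend to automorphisms of some elementary extension, which can be taken countable by the L\"owenheim--Skolem theorem. Identify this extension with $(\Q,<)$, and let $f$ be the inclusion map.

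For (b) and (c), let $Y$ and $Y'$ be copies of $(\Q,<)$ on which the free group of rank $n$ acts through $\bar v$ and $\bar v'$. In case (b), take them disjoint. In case (c), glue them along $e$ and $e'$. In both cases $X=Y\cap Y'$ is invariant, and the two actions agree on it. Every point outside $X$ determines a cut of $X$. Order $Y\cup Y'$ by extending the given orderings, comparing points in different cuts according to their cuts, and putting the points of $Y$ before those of $Y'$ within each cut. This linear ordering is invariant. Finally, $y\mapsto(y,0)$ embeds it equivariantly into the lexicographic product $(Y\cup Y')\times\Q$, which is isomorphic to $(\Q,<)$.
\end{proof}

Fix such an $E$, and an enumeration of $\Q$. For distinct $x,y\in E$, put $x\prec y$ if $x(q)<y(q)$, where $q$ is the first rational in the enumeration at which $x$ and $y$ differ. This is a linear ordering, and left multiplications preserve it. Let $\m A$ be the structure with universe $E$, equipped with $\prec$ and with the unary functions $x\mapsto xe$ for $e\in E$. It is generated by the element $1$, and its self-embeddings are exactly the maps $x\mapsto fx$ with $f\in E$. We identify such a map with $f$.

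There are only countably many self-embeddings of $\m A$, and by (a) with $n=1$, any two of them can be amalgamated. This is all that the Fra\"iss\'e construction requires; the hereditary property is not needed (see \cite{Ku14}). It produces a countable structure $\m F$, the union of an increasing sequence of copies of $\m A$, in which every isomorphism between two copies of $\m A$ extends to an automorphism. Let $G=\Aut(\m F)$, and let $\mathcal E$ be the set of embeddings of $\m A$ into $\m F$. We will use the following facts.
\begin{enumerate}
\item[(i)] $G$ acts transitively on $\mathcal E$.
\item[(ii)] Any finitely many elements of $\mathcal E$ can be written as $\kappa e_0,\ldots,\kappa e_m$, with $\kappa\in\mathcal E$ and $e_j\in E$.
\item[(iii)] The stabilizers $G_\iota$, $\iota\in\mathcal E$, are open and form a basis at the identity.
\item[(iv)] For all $\iota\in\mathcal E$ and $f\in E$, there is $\kappa\in\mathcal E$ with $\kappa f=\iota$.
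\end{enumerate}
Fact (i) is homogeneity, and (ii) and (iii) hold because $\m A$ is generated by one element. For (iv), choose $\gamma\in G$ with $\gamma\iota f=\iota$, and take $\kappa=\gamma\iota$.

Fix $n\geq1$, and let $G$ act on $G^n$ by conjugation. For $\iota\in\mathcal E$ and $\bar u\in(E^\times)^n$, put
$$[\iota,\bar u]=\{\bar g\in G^n\ :\ g_i\iota=\iota u_i\text{ for all }i\}.$$
This set is non-empty and open, by (i) and (iii). We have $\gamma\cdot[\iota,\bar u]=[\gamma\iota,\bar u]$ for $\gamma\in G$, and $[\kappa,\bar v]\subseteq[\kappa e,\bar u]$ whenever $e:\bar u\rightarrow\bar v$.

\begin{lemma}
\label{l:dense}
Let $U\subseteq G^n$ be non-empty and open, and let $\iota\in\mathcal E$. Then there are $\kappa\in\mathcal E$, $\bar v\in(E^\times)^n$ and $e\in E$ such that $[\kappa,\bar v]\subseteq U$ and $\iota=\kappa e$. If $U\subseteq[\iota,\bar u]$, then moreover $e:\bar u\rightarrow\bar v$.
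\end{lemma}

\begin{proof}
Let $\bar g\in U$. By (ii) and (iii), there is $\iota_0\in\mathcal E$ such that $\iota\in\iota_0E$ and $U$ contains every $\bar g'$ satisfying $g'_i\iota_0=g_i\iota_0$ for all $i$. By (ii), write $\iota_0=\iota_1e_0$ and $g_i\iota_0=\iota_1e_i$. Take $f$ and $\bar v$ as in (a), and by (iv) take $\kappa$ with $\kappa f=\iota_1$. Then $\iota=\kappa e$ for some $e\in E$, and for $\bar g'\in[\kappa,\bar v]$,
$$g'_i\iota_0=g'_i\kappa fe_0=\kappa v_ife_0=\kappa fe_i=g_i\iota_0.$$
Thus $[\kappa,\bar v]\subseteq U$. If $U\subseteq[\iota,\bar u]$, any such $\bar g'$ also gives $\kappa v_ie=g'_i\iota=\kappa eu_i$, whence $v_ie=eu_i$.
\end{proof}

\begin{lemma}
\label{l:transitive}
Let $U,U'\subseteq G^n$ be non-empty and open. Then $\gamma\cdot U$ meets $U'$ for some $\gamma\in G$. If $U,U'\subseteq[\iota,\bar u]$, then $\gamma$ can be chosen in $G_\iota$.
\end{lemma}

\begin{proof}
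By Lemma \ref{l:dense}, choose $[\kappa,\bar v]\subseteq U$ and $[\kappa',\bar v']\subseteq U'$. Take $\bar w,f,f'$ as in (b). By (iv) and (i), there are $\lambda,\lambda'\in\mathcal E$ and $\gamma\in G$ with $\lambda f=\kappa$, $\lambda'f'=\kappa'$ and $\gamma\lambda=\lambda'$. Then $\gamma$ sends $[\lambda,\bar w]\subseteq U$ onto $[\lambda',\bar w]\subseteq U'$.

If $U,U'\subseteq[\iota,\bar u]$, Lemma \ref{l:dense} allows us to assume that $\iota=\kappa e=\kappa'e'$, with $e:\bar u\rightarrow\bar v$ and $e':\bar u\rightarrow\bar v'$. By (c), we may choose $f,f'$ with $fe=f'e'$. Then $\gamma\iota=\gamma\lambda fe=\lambda'f'e'=\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
We use the following criterion of Rosendal (see \cite[Section 3]{BMT17}). A continuous, topologically transitive action of a Polish group on a Polish space has a comeager orbit provided that, for every identity neighborhood $V$ and every non-empty open set $U_0$, there is a non-empty open $U_1\subseteq U_0$ such that $V\cdot U$ meets $U'$ for all non-empty open $U,U'\subseteq U_1$.

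By Lemma \ref{l:transitive}, the action of $G$ on $G^n$ is topologically transitive. Given $V$ and $U_0$, choose $\iota$ with $G_\iota\subseteq V$. Lemma \ref{l:dense} gives $U_1=[\kappa,\bar v]\subseteq U_0$ with $G_\kappa\subseteq G_\iota$, and $U_1$ has the required property by Lemma \ref{l:transitive}. As $n$ was arbitrary, $G$ has ample generics.

The group $G$ is non-trivial, because every element of $E^\times=\Aut(\m A)$ extends to $\m F$. Finally, $G$ is a closed subgroup of $\Aut(F,\prec)$. Acting on the first coordinate of the lexicographic product $F\times\Q$, it becomes a closed subgroup of $\Aut(\Q,<)$.
\end{proof}

\section{Comments and questions}
\label{section:Questions}

Theorems \ref{th:main} and \ref{th:example} leave one natural intermediate case undecided.

\begin{question}
Is there a non-trivial, amenable, closed subgroup of $\Aut(\Q,<)$ with ample generics?
\end{question}

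By Theorem \ref{th:chain}, such a group could not be Roelcke precompact, and its universal minimal flow could not be metrizable. Without the ordering, amenability and ample generics are compatible with a non-metrizable universal minimal flow \cite{BHJN26}. As for the group of Theorem \ref{th:example}, the setwise stabilizer of a copy of $\m A$ is open and maps onto the discrete group $E^\times$. So that group can be amenable only if $E^\times$ is, and Lemma \ref{l:monoid} gives no control over this.

\end{document}
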